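\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\Div{\mathrm{Div}}
\def\dist{\mathrm{dist}}
\newcommand{\ord}[2]{\mathrm{ord}_{#1}(#2)}
\newcommand{\divi}[1]{\mathrm{div}(#1)}
\newcommand{\divG}[1]{\mathrm{div}_G(#1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\title{Rank of divisors on graphs and metric graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hladk\'y, Kr\'al' and Norine that a
divisor has the same rank on a loopless graph and on the corresponding metric
graph. The proof starts from the definitions and uses neither the Riemann-Roch
theorem nor reduced divisors. Its two steps are taking the maximum of two
rational functions and rounding a rational function down. The argument also
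yields Luo's theorem that the vertices of a loopless metric graph are
rank-determining, and an algorithm for computing the rank.
\end{abstract}

\section{Introduction}

The rank of a divisor was defined for graphs by Baker and Norine~\cite{BN}, and
for metric graphs by Gathmann and Kerber~\cite{GK} and by Mikhalkin and
Zharkov~\cite{MZ}. Hladk\'y, Kr\'al' and Norine~\cite{HKN} showed that the two
notions agree, and so settled a conjecture of Baker~\cite{Baker}. The main
difficulty is to show that the rank on a metric graph can be tested at the
vertices alone. Several proofs of this fact and of its variants are known.
\begin{itemize}
\item The proof in~\cite{HKN} derives from the Riemann-Roch theorem a formula for
the rank as a minimum over divisors and orderings of points, and then brings a
minimizer into a normal form.
\item Luo~\cite{Luo} works with reduced divisors and a metric version of Dhar's
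burning algorithm. Amini~\cite{Amini} shortened the proof using a description of
how a reduced divisor varies with its base point. Backman~\cite{Backman} gave a
proof based on acyclic orientations. For extensions to metrized complexes,
see~\cite[Appendix~A]{AB} and~\cite[Appendix~A]{Osserman}.
\item Van Dobben de Bruyn and Gijswijt~\cite[Lemma~2.6]{DG} gave a short proof of
a discrete analogue, using reduced divisors on finite graphs.
\end{itemize}

In this paper, we show that no such preparation is needed. Section~\ref{sec-rank}
contains a complete proof of the theorem of Hladk\'y, Kr\'al' and Norine (see
Theorem~\ref{thm-graph}) and of Luo's extension of it (see Theorem~\ref{thm-rds}).
It quotes no earlier result, and every function that it constructs is given by an
explicit formula. In Section~\ref{sec-alg}, which is not needed for these two
theorems, we also recover the algorithmic result of~\cite{HKN}. The theorems
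themselves are known; our contribution is the proof.

\subsection{Overview and notation}

All {\em graphs} are finite and connected, and may have parallel edges. A
{\em metric graph} $\Gamma$ arises from a graph by identifying each edge $e$ with
a real interval of length $\ell_e>0$. We write $B(\Gamma)$ for its set of
vertices, which may include vertices of degree two, and $\dist_e$ for the distance
measured along $e$. The metric graph {\em corresponding} to a graph $G$ is the one
with $\ell_e=1$ for all edges $e$ of $G$.

A {\em divisor} on a graph $G$ is a formal sum $D=\sum_v D(v)(v)$ of vertices with
integer coefficients. A divisor on a metric graph $\Gamma$ is a finite such sum of
arbitrary points of $\Gamma$. The {\em degree} $\deg(D)$ is the sum of the
coefficients. Divisors are compared coefficientwise, and $D$ is {\em effective} if
$D\ge0$.

A function $\varphi:V(G)\to\ZZ$ determines the divisor $\divG{\varphi}$ on $G$
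whose coefficient at $v$ is
$$\sum_{e=vw\in E(G)}\bigl(\varphi(w)-\varphi(v)\bigr).$$
(The sign is opposite to that in~\cite{HKN}, which affects none of the notions
below.) A {\em rational function} on $\Gamma$ is a continuous function
$f:\Gamma\to\RR$ that consists, on each edge, of finitely many linear pieces with
integer slopes. Its {\em order} $\ord{y}{f}$ at a point $y$ is the sum of the
slopes of $f$ in all directions leaving $y$, and we set
$\divi{f}=\sum_y\ord{y}{f}(y)$. This divisor has degree zero, since each linear
piece contributes opposite amounts at its two ends.

The {\em linear system} $|D|_G$ consists of the effective divisors of the form
$D+\divG{\varphi}$, and $|D|_\Gamma$ consists of the effective divisors of the form
$D+\divi{f}$. We drop the subscript when only a metric graph is involved. The
{\em ranks} of $D$ are
\begin{align*}
r_G(D)&=\min\{\deg(E): E\ge0 \text{ a divisor on } G,\ |D-E|_G=\emptyset\}-1,\\
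r_\Gamma(D)&=\min\{\deg(E): E\ge0 \text{ a divisor on } \Gamma,\
|D-E|_\Gamma=\emptyset\}-1.
\end{align*}
Our aim is the following result.

\begin{theorem}[Hladk\'y, Kr\'al' and Norine~\cite{HKN}]\label{thm-graph}
If $\Gamma$ is the metric graph corresponding to a loopless graph $G$, then
$r_G(D)=r_\Gamma(D)$ for every divisor $D$ on $G$.
\end{theorem}

The two ranks differ in two respects: on $\Gamma$ there are more divisors $E$ to
subtract, and more functions with which to make $D-E$ effective. We deal with the
first difference in Lemma~\ref{lm-edge} and with the second in
Lemma~\ref{lm-round}. The statement of Lemma~\ref{lm-round} is due to Gathmann and
Kerber~\cite[Lemma~2.3]{GK}. They prove it by induction on the degree; we replace
the induction by rounding.

\subsection{Rank-determining sets}

For a non-empty set $A$ of points of $\Gamma$, let $r_A(D)$ be defined like
$r_\Gamma(D)$, with $E$ required to be supported on $A$. Following
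Luo~\cite{Luo}, we call $A$ {\em rank-determining} if $r_A(D)=r_\Gamma(D)$ for all
divisors $D$ on $\Gamma$. The next theorem places no restriction on the edge
lengths or on the support of $D$.

\begin{theorem}[Luo~\cite{Luo}; see also~\cite{HKN}]\label{thm-rds}
For every loopless metric graph $\Gamma$, the set $B(\Gamma)$ is rank-determining.
\end{theorem}

Let us say what our proof owes to earlier work. The deduction of
Theorem~\ref{thm-graph} from Theorem~\ref{thm-rds} follows~\cite{HKN}, and the
reduction of Theorem~\ref{thm-rds} to a statement about subtracting a single point
follows~\cite{Luo}. That linear systems are closed under taking maxima of functions
is well known~\cite[Section~3]{HMY}, and so is the move that slides two chips on an
edge towards each other.

The arguments closest to ours are those of~\cite{Luo,Amini,DG}, which rely on
reduced divisors. The divisor reduced with respect to a point $x$ can be obtained
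from the pointwise maximum of {\em all} functions $f$ with $D+\divi{f}\ge0$ and
$f(x)=0$; see~\cite{BS,Luo2} for extremal descriptions of this kind. Our
simplification is that the maximum of just {\em two} such functions, one for each
end of the edge containing $x$, is enough. The existence, uniqueness and
characterization of reduced divisors are then no longer needed.

\section{Rank of divisors on metric graphs}\label{sec-rank}

We start with an observation. Let $f\le h$ be rational functions that agree at a
point $y$. No slope of $h-f$ leaving $y$ is negative, and so
\begin{equation}\label{eq-touch}
\ord{y}{h}\ge\ord{y}{f},\quad\text{with equality only if $h=f$ near $y$.}
\end{equation}
The maximum of two rational functions $f$ and $g$ is a rational function, and at
each point it agrees with one of them. Hence~\eqref{eq-touch} gives
\begin{equation}\label{eq-max}
D+\divi{f}\ge0\ \text{ and }\ D+\divi{g}\ge0
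\quad\Longrightarrow\quad D+\divi{\max\{f,g\}}\ge0 .
\end{equation}

The following lemma is the core of the proof.

\begin{lemma}\label{lm-edge}
Let $D$ be a divisor on a metric graph $\Gamma$, and let $x$ be a point of an edge
$e$ with distinct ends $u$ and $v$. If $|D-(u)|$ and $|D-(v)|$ are both non-empty,
then so is $|D-(x)|$.
\end{lemma}

\begin{proof}
We regard $e$ as a real interval $[u,v]$. Choose rational functions $f$ and $g$
with $D+\divi{f}\ge(u)$ and $D+\divi{g}\ge(v)$. After adding a constant to $g$, we
have $f(x)=g(x)$. Let $h=\max\{f,g\}$. The divisor $D'=D+\divi{h}$ is effective
by~\eqref{eq-max}.

Since $h(x)=f(x)$, there is a leftmost point $a\in[u,x]$ with $h(a)=f(a)$. We
apply~\eqref{eq-touch} at $a$. If $a=u$, then $D'(a)\ge D(u)+\ord{u}{f}\ge1$.
Otherwise $h>f$ immediately to the left of $a$, and so
$D'(a)>D(a)+\ord{a}{f}\ge0$. In both cases $D'(a)\ge1$. The same argument with $g$
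in place of $f$ yields a point $b\in[x,v]$ with $D'(b)\ge1$.

If $a=x$ or $b=x$, then $D'\ge(x)$ and we are done. Otherwise $a<x<b$ and
$D'\ge(a)+(b)$, and we slide these two chips towards each other until one reaches
$x$. That is, let $\delta=\min\{x-a,b-x\}$, and let $t$ be the rational function
equal to $-\min\{y-a,\,b-y,\,\delta\}$ at $y\in[a,b]$ and to zero elsewhere. Then
$\divi{t}=(a+\delta)+(b-\delta)-(a)-(b)$, and therefore
$$D+\divi{h+t}\ge(a+\delta)+(b-\delta)\ge(x).\qedhere$$
\end{proof}

Theorem~\ref{thm-rds} follows by moving the points of $E$ to vertices one at a time.

\begin{proof}[Proof of Theorem~\ref{thm-rds}]
Clearly $r_\Gamma(D)\le r_{B(\Gamma)}(D)$. For the opposite inequality, take an
effective divisor $E$ of degree $r_\Gamma(D)+1$ with $|D-E|=\emptyset$. Suppose that
$E=E_0+(x)$, where $E_0\ge0$ and $x$ is an internal point of an edge. The ends $u$
and $v$ of this edge are distinct, as $\Gamma$ is loopless. By
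Lemma~\ref{lm-edge} applied to $D-E_0$, at least one of $|D-E_0-(u)|$ and
$|D-E_0-(v)|$ is empty. We may thus replace $E$ by $E_0+(u)$ or by $E_0+(v)$. After
at most $\deg(E)$ such steps, $E$ is supported on $B(\Gamma)$, which shows that
$r_{B(\Gamma)}(D)\le r_\Gamma(D)$.
\end{proof}

Next, we compare the linear systems on a graph and on its metric graph.

\begin{lemma}\label{lm-round}
Let $F$ be a divisor on a loopless graph $G$, and let $\Gamma$ be the corresponding
metric graph. Then $|F|_G\neq\emptyset$ if and only if $|F|_\Gamma\neq\emptyset$.
\end{lemma}

\begin{proof}
Extending a function $\varphi:V(G)\to\ZZ$ linearly over each edge gives a rational
function with divisor $\divG{\varphi}$. Hence $|F|_G\subseteq|F|_\Gamma$.

Conversely, suppose that $F+\divi{f}\ge0$, and put $\varphi(v)=\lfloor f(v)\rfloor$
for $v\in V(G)$. Since $F$ vanishes inside the edges, $f$ has non-negative order
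there, i.e., $f$ is convex on each edge. So if $f$ leaves $v$ along an edge $e=vw$
with slope $s$, then $f(w)\ge f(v)+s$. As $s$ is an integer, it follows that
$\varphi(w)-\varphi(v)\ge s$. Summing over the edges at $v$, we see that the
coefficient of $\divG{\varphi}$ at $v$ is at least $\ord{v}{f}$. Thus
$F+\divG{\varphi}\ge0$.
\end{proof}

The main theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm-graph}]
By Lemma~\ref{lm-round} applied to $F=D-E$, the minima defining $r_G(D)$ and
$r_{B(\Gamma)}(D)$ are taken over the same divisors $E$. Hence
$r_G(D)=r_{B(\Gamma)}(D)$, and this equals $r_\Gamma(D)$ by Theorem~\ref{thm-rds}.
\end{proof}

As in~\cite{HKN}, we obtain Baker's conjecture on subdivisions.

\begin{corollary}\label{cor-sub}
Let $G$ be a loopless graph, and let $G^k$ arise from $G$ by inserting $k$ new
vertices into every edge. Then $r_G(D)=r_{G^k}(D)$ for every divisor $D$ on $G$.
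\end{corollary}

\begin{proof}
The metric graph corresponding to $G^k$ is the one corresponding to $G$, stretched
by the factor $k+1$. Multiplying the values of functions by the same factor gives a
slope-preserving bijection between the rational functions on the two metric graphs.
So $D$ has the same rank on both, and we apply Theorem~\ref{thm-graph} to $G$ and
to $G^k$.
\end{proof}

\section{An algorithm for computing the rank}\label{sec-alg}

We finish with the algorithmic result of~\cite{HKN}. As in that paper, exact
arithmetic with real numbers, including comparisons, is allowed.

\begin{theorem}[Hladk\'y, Kr\'al' and Norine~\cite{HKN}]\label{thm-alg}
The rank of a divisor on a metric graph can be computed by a finite algorithm.
\end{theorem}

Luo~\cite{Luo} observed that Theorem~\ref{thm-rds} reduces this task to deciding
whether finitely many linear systems are empty. The next lemma does so without
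reduced divisors. Describing a linear system by bounded slopes and linear
inequalities is an idea from~\cite[Section~1]{GK}; see also~\cite{HMY}.

\begin{lemma}\label{lm-test}
Let $\Gamma$ be a loopless metric graph and $F$ a divisor supported on $B(\Gamma)$.
Let $F^+$ be the positive part of $F$, and let $d=\deg(F^+)$. Then
$|F|\neq\emptyset$ if and only if there are real numbers $p_v$ and integers
$s_{v,e}\in[-d,d]$, indexed by the vertices $v$ and the edges $e$ at $v$, such that
\begin{equation}\label{eq-test}
F(v)+\sum_{e\ni v}s_{v,e}\ge0\qquad\text{and}\qquad p_w\ge p_v+s_{v,e}\,\ell_e
\end{equation}
for every vertex $v$ and every edge $e=vw$ at $v$.
\end{lemma}

\begin{proof}
Suppose that $F+\divi{f}\ge0$. Let $p_v=f(v)$, and let $s_{v,e}$ be the slope with
which $f$ leaves $v$ along $e$. As before, $f$ is convex on each edge,
so~\eqref{eq-test} holds. To bound $s_{v,e}$, take a point $y$ inside the linear
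piece of $f$ on $e$ that starts at $v$, and let $h$ be the maximum of $f$ and the
constant $f(y)$. By~\eqref{eq-max}, the divisor $F^++\divi{h}$ is effective. Its
degree is $d$ and its coefficient at $y$ is $|s_{v,e}|$, so $|s_{v,e}|\le d$.

Conversely, given a solution of~\eqref{eq-test}, set $f(v)=p_v$ at the vertices and
$$f(y)=\max\{p_v+s_{v,e}\,\dist_e(v,y),\ p_w+s_{w,e}\,\dist_e(w,y)\}$$
on each edge $e=vw$. The two definitions agree at the vertices by the second
condition in~\eqref{eq-test}, so $f$ is a rational function. It is convex on $e$
and leaves $v$ along $e$ with slope at least $s_{v,e}$. The first condition
in~\eqref{eq-test} now gives $F+\divi{f}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Let $D$ be a divisor on $\Gamma$. Declaring finitely many further points to be
vertices does not change the rank, so we can assume that $\Gamma$ is loopless and
$D$ is supported on $B(\Gamma)$. By Theorem~\ref{thm-rds}, $r_\Gamma(D)+1$ is the
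least degree of an effective divisor $E$ supported on $B(\Gamma)$ with
$|D-E|=\emptyset$. This degree is at most $\max\{0,\deg(D)+1\}$, because a divisor
of negative degree has an empty linear system. So only finitely many $E$ have to be
examined.

For each of them, we apply Lemma~\ref{lm-test} to $F=D-E$. There are finitely many
choices of the integers $s_{v,e}$. For each choice, \eqref{eq-test} is a finite
system of linear inequalities in the unknowns $p_v$, and Fourier-Motzkin
elimination decides whether it has a solution.
\end{proof}

The algorithm also applies to tropical curves with infinite edges, since
contracting each infinite edge to its finite end preserves the rank of every
divisor~\cite[Section~3]{GK}.

\end{document}
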